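\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\grad}{\operatorname{grad}}

\title{A short proof of the normal form for edge metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham and Kantor proved that an exact, normalized edge metric has a
geodesic normal form at infinity. Their proof goes through an existence
theory for characteristic nonlinear first-order PDE. We prove the full
theorem, in every signature and with uniqueness, without solving a PDE. In
logarithmic coordinates the geodesic equations form a singular ODE whose
linear part has square zero. One application of the implicit function
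theorem solves it smoothly up to the boundary, and the Gauss lemma gives
the normal form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
We recall the definitions of \cite{GK}. Smooth means $C^\infty$. Let $X$ be
a manifold whose boundary $\pa X$, not necessarily compact, is the total
space of a fibration. An \emph{edge vector field} is a smooth vector field
that is tangent to the fibers at $\pa X$. These fields are the sections of
a vector bundle ${}^eTX$. The natural map $\Eval:{}^eTX\to TX$ is an
isomorphism over the interior, and its kernel over $\pa X$ is denoted $H$.
Smooth one-forms on $X$ define smooth sections of ${}^eT^*X$. So does
$dx/x$, for any boundary defining function $x$.

An \emph{edge metric} $g$ is a smooth nondegenerate section of
$S^2({}^eT^*X)$, of any signature. It is \emph{normalized} if $g|_H$ is
nondegenerate and $(dx/x)|_H$ has squared length $1$ with respect to
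$g|_H$. Let $E_x$ be the edge vector field $g$-dual to $dx/x$. The defining
function $x$ is \emph{$g$-related} if $\Eval(E_x)=0$ on $\pa X$.

In \cite{GK} the last condition is written $\alpha_x=0$, where $\alpha_x$
is the dual of $\Eval(E_x)|_{\pa X}$ under a nondegenerate metric on the
fibers. The metric $g$ is \emph{exact} if $\alpha_x$ is the fiberwise
differential of a smooth function, which amounts to the existence of a
$g$-related defining function. We use exactness only through the
$g$-related function given in the theorem.

Let $r$ be the first coordinate on $[0,\infty)\times\pa X$. An edge metric
near $\{0\}\times\pa X$ is in \emph{normal form} if it equals
$dr^2/r^2+k$, where $k$ is a smooth symmetric edge $2$-tensor with
$k(r\pa_r,\cdot)=0$.

\begin{theorem}[{Graham--Kantor \cite[Theorem 2.9]{GK}}]\label{main}
Let $g$ be an exact, normalized edge metric on $X$, and let $x$ be a
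$g$-related defining function. There is a unique diffeomorphism $\psi$ from
a neighborhood of $\{0\}\times\pa X$ in $[0,\infty)\times\pa X$ to a
neighborhood of $\pa X$ in $X$ such that $\psi|_{\pa X}=\mathrm{Id}$,
$\psi^*g$ is in normal form, and $\psi^*x=r+O(r^2)$.
\end{theorem}

As usual, uniqueness means that any two such maps agree near
$\{0\}\times\pa X$.

\subsection*{Previous results}
When the fibers are points, Theorem~\ref{main} is the normal form for
asymptotically hyperbolic metrics of Graham and Lee \cite{GL}; see also
\cite{JS}. Modulo errors vanishing to infinite order, it was proved by
Joshi \cite{J} for $b$-metrics and by Kantor \cite{Ka} in general. The only
proof of the full theorem that I know of is that of \cite{GK}, which has
these stages.
\begin{enumerate}
\item The eikonal equation $|d\hat x/\hat x|_g^2=1$ is rewritten as a
characteristic initial value problem, which is reduced by a Taylor
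expansion.
\item The reduced PDE is converted to a singular contact Hamiltonian system
on a $1$-jet bundle.
\item After a second Taylor reduction, that system is solved as in
\cite{Ki}. A contraction argument gives a continuous solution, a bootstrap
gives smoothness in time, and the implicit function theorem gives
smoothness in parameters.
\item The union of the solution curves is shown to be Legendrian, and to be
the $1$-jet of the unique solution of the PDE.
\item A second flow, along a rescaled gradient of $\hat x$, produces
$\psi$.
\end{enumerate}

\subsection*{What is new}
The contribution of this note is a shorter proof, given in full in Sections
\ref{sec:ode} and \ref{sec:proof}. It rests on two observations.

First, in the coordinates $\log x,w^1,\dots,w^n$, where the $w^\mu$ are
arbitrary boundary coordinates, the fibration drops out of the problem. The
geodesic equations are then already a singular ODE for $\psi$ itself, with
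a linear part $L$ satisfying $L^2=0$. This replaces stages (1), (2), (4)
and (5) by a substitution and the Gauss lemma.

Second, $r\pa_r$ is invariant under dilations, so $r$ can be treated as a
parameter. Existence, uniqueness and joint smoothness up to the boundary
then come from a single use of the implicit function theorem. This replaces
stage (3), with no Taylor reduction, separate contraction argument or
bootstrap.

The proof uses only the implicit function theorem in Banach spaces and
textbook facts about geodesics. Section~\ref{sec:pde}, which is not needed
for Theorem~\ref{main}, recovers the PDE theorem of \cite{GK} by the same
method.

Two ideas are borrowed. Geodesics issuing from the boundary, together with
the Gauss lemma, were used to obtain normal forms for \emph{incomplete}
conic and edge metrics by Melrose and Wunsch \cite{MW} and by Melrose, Vasy
and Wunsch \cite{MVW}. They get the geodesics from the stable/unstable
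manifold theorem, which we do not need, and \cite{MW} also works in the
coframe $dx/x,dw^\mu$. See \cite{B} for a geodesic approach to Riemannian
ends. Rescaling time and applying the implicit function theorem is Robbin's
proof of the existence theorem for regular ODE \cite{R}. A similar scaling
is used to parameterize invariant manifolds, for example in \cite{LL}.

\section{A singular ODE}\label{sec:ode}

The following lemma is a variant of a special case of
\cite[Theorem 3.3]{GK}. We prove it from scratch.

\begin{lemma}\label{ode}
Let $V(r,a,z)\in\R^N$ be smooth near
$(0,a_0,0)\in\R\times\R^n\times\R^N$. Suppose that $V(0,a,0)=0$ for all
$a$, and that $L=D_zV(0,a_0,0)$ satisfies $L^2=0$. Then there is a smooth
function $z(r,a)$, defined near $(0,a_0)$, such that
\begin{equation}\label{eq:ode}
r\pa_rz=V(r,a,z),\qquad z(0,a)=0.
\end{equation}
For each fixed $a$ near $a_0$, any $C^1$ solution on an interval $[0,r_0)$
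equals $z(r,a)$ for small $r$.
\end{lemma}

\begin{proof}
Let $B$ be the Banach space of $C^1$ maps $f:[0,1]\to\R^N$ with $f(0)=0$,
with norm $\|f\|=\sup|f'|$. For $f\in B$ the quotient $f(s)/s$ is
continuous on $[0,1]$ and bounded by $\|f\|$. Hence
\[
(Jf)(s)=\int_0^s f(\sigma)\,\frac{d\sigma}{\sigma}
\]
defines a bounded operator on $B$. For $(r,a,f)$ near $(0,a_0,0)$ put
\[
\Phi(r,a,f)=f-J\big[s\mapsto V(rs,a,f(s))\big]\in B.
\]
The function in brackets lies in $B$ because $V(0,a,0)=0$. The equation
$\Phi(r,a,f)=0$ is equivalent to
\begin{equation}\label{eq:scaled}
sf'(s)=V(rs,a,f(s)),\qquad 0\le s\le1.
\end{equation}

The map $\Phi$ is smooth, because composition with a smooth function $V$ is
a smooth operation on $C^1$ curves $c$. Indeed, Taylor's formula gives
$V(c+h)=V(c)+DV(c)h+R(c,h)(h,h)$ with $R$ smooth, and the last term has
$C^1$ norm $O(\|h\|_{C^1}^2)$. So the derivative of $c\mapsto V\circ c$ is
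multiplication by $DV\circ c$. This is again a composition with a smooth
function, and induction applies.

Now $\Phi(0,a_0,0)=0$ and $D_f\Phi(0,a_0,0)=I-LJ$. Since $L$ commutes with
$J$ and $L^2=0$, this operator has inverse $I+LJ$. By the implicit function
theorem there is $\delta>0$ such that, for $|r|$ small and $a$ near $a_0$,
equation \eqref{eq:scaled} has exactly one solution $f_{r,a}\in B$ of norm
less than $\delta$, and $f_{r,a}$ is smooth in $(r,a)$. In particular
\[
z(r,a):=f_{r,a}(1)
\]
is smooth.

For $0\le\lambda\le1$, the function $s\mapsto f_{r,a}(\lambda s)$ has norm
less than $\delta$ and solves \eqref{eq:scaled} with $\lambda r$ in place
of $r$. It therefore equals $f_{\lambda r,a}$, and evaluating at $s=1$
gives
\[
z(\lambda r,a)=f_{r,a}(\lambda).
\]
Setting $\lambda=0$ gives $z(0,a)=0$. Differentiating at $\lambda=1$ gives
$r\pa_rz=V(r,a,z)$.

Finally, let $\tilde z$ be a $C^1$ solution for a fixed $a$. Then
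$s\mapsto\tilde z(rs)$ solves \eqref{eq:scaled} and has norm $O(r)$. For
small $r$ it thus equals $f_{r,a}$, so $\tilde z(r)=z(r,a)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A diffeomorphism that is the identity on the boundary preserves edge vector
fields, so it pulls $g$ back to a smooth edge metric. By continuity, the
conditions on the diffeomorphism $\psi$ are therefore equivalent to
\begin{equation}\label{eq:goal}
\psi(0,a)=a,\qquad \psi^*x=r+O(r^2),\qquad
(\psi^*g)(r\pa_r,\cdot)=\frac{dr}{r}\ \text{ for }r>0.
\end{equation}
By a \emph{local solution} we mean a diffeomorphism satisfying
\eqref{eq:goal} from a set $[0,\ep)\times A$, with $A\subset\pa X$ open,
onto an open subset of $X$.

\subsection*{Step 1. The hypotheses in coordinates}
Take any coordinates $(x,w^1,\dots,w^n)$ near a point $a_0\in\pa X$, where
$x$ is the given defining function. Put $w^0=\log x$ and
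$\pa_i=\pa/\pa w^i$, so that $\pa_0=x\pa_x$. Latin indices run from $0$ to
$n$, Greek indices run from $1$ to $n$, and repeated indices are summed.

Each $dw^i$ is a smooth section of ${}^eT^*X$, so the functions
$g^{ij}=g^{-1}(dw^i,dw^j)$ are smooth up to $x=0$. On $\pa X$ we have
$E_x\in H$, since $x$ is $g$-related. Thus $g^{0\mu}=dw^\mu(E_x)=0$ there.
Moreover, since $E_x$ lies in $H$, it is also the $g|_H$-dual of
$(dx/x)|_H$. Normalization then gives $g^{00}=g(E_x,E_x)=1$. So
\begin{equation}\label{eq:hyp}
g^{ij}\text{ is smooth up to }x=0,\qquad g^{0j}=\delta^j_0\ \text{ at }x=0.
\end{equation}
Every $\pa_i$ is a smooth vector field tangent to $\pa X$. Hence also
$\pa_ig^{0j}=0$ at $x=0$.

\subsection*{Step 2. Geodesics from the boundary}
In the interior, a geodesic $w(t)$ and its momentum $\xi=g(\dot w,\cdot)$
are governed by Hamilton's equations
\[
\dot w^i=g^{ij}\xi_j,\qquad
\dot\xi_i=-\tfrac12(\pa_ig^{jk})\xi_j\xi_k .
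\]
Given a boundary point $a=(a^\mu)$ near $a_0$, substitute
\begin{equation}\label{eq:subst}
t=\log r,\qquad x=re^{u^0},\qquad w^\mu=a^\mu+u^\mu,\qquad
\xi_i=\delta^0_i+\eta_i .
\end{equation}
Since $w^0=t+u^0$, the equations become
\begin{equation}\label{eq:geo}
\begin{aligned}
r\pa_ru^i&=(g^{0i}-\delta^i_0)+g^{ij}\eta_j,\\
r\pa_r\eta_i&=-\tfrac12\pa_ig^{00}-(\pa_ig^{0j})\eta_j
-\tfrac12(\pa_ig^{jk})\eta_j\eta_k,
\end{aligned}
\end{equation}
with coefficients evaluated at $(x,w^\mu)=(re^{u^0},a^\mu+u^\mu)$.

Extend the $g^{ij}$ smoothly across $x=0$. The right side of \eqref{eq:geo}
is then a smooth function $V(r,a,z)$, where $z=(u,\eta)$. By Step 1,
\[
V(0,a,u,\eta)=\big(g^{ij}\eta_j,\ -\tfrac12(\pa_ig^{jk})\eta_j\eta_k\big).
\]
This vanishes at $z=0$. Its linear part there is
$L(u,\eta)=(g^{ij}(0,a)\eta_j,\,0)$, so $L^2=0$. Lemma~\ref{ode} gives a
smooth solution $(u,\eta)(r,a)$ that vanishes at $r=0$. In the coordinates
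$(x,w^\mu)$, define
\[
\psi(r,a)=\big(re^{u^0(r,a)},\ a^\mu+u^\mu(r,a)\big).
\]
This map satisfies the first two conditions in \eqref{eq:goal}. Its
Jacobian at $r=0$ is triangular with ones on the diagonal, and
$x\circ\psi$ has the sign of $r$. So $\psi$ is a diffeomorphism from some
$[0,\ep)\times A$, with $a_0\in A$, onto an open subset of $X$.

\subsection*{Step 3. The Gauss lemma}
For $r>0$ let $T=\psi_*(r\pa_r)$ and $Y=\psi_*(\pa/\pa a^\mu)$. Then
$\nabla_TT=0$ and $[T,Y]=0$. Since $u$ and $\eta$ are smooth and vanish at
$r=0$,
\[
g(T,T)=g^{ij}\xi_i\xi_j\to1,\qquad
g(T,Y)=\eta_\mu+\xi_i\frac{\pa u^i}{\pa a^\mu}\to0
\qquad\text{as }r\to0 .
\]
The function $g(T,T)$ is constant along each geodesic, so it is identically
$1$. Consequently
\[
T\,g(T,Y)=g(T,\nabla_TY)=g(T,\nabla_YT)=\tfrac12\,Y g(T,T)=0 .
\]
Thus $g(T,Y)$ is also constant along each geodesic, so it is identically
$0$. This proves the third condition in \eqref{eq:goal}, and $\psi$ is a
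local solution.

\subsection*{Step 4. Uniqueness}
Let $\psi$ be any local solution, and use it to regard $t=\log r$ as a
function on the interior part of its image. By \eqref{eq:goal}, the field
$T=\psi_*(r\pa_r)$ equals $\grad t$ and satisfies $g(T,T)=1$. Hence
$\nabla_TT=\frac12\grad g(T,T)=0$. So each curve $t\mapsto\psi(e^t,a)$ is a
geodesic with momentum $\xi=dt$.

Also by \eqref{eq:goal}, $t=\log x-v$, where $v$ is smooth up to $\pa X$
and vanishes there. In coordinates near $a$, the variables \eqref{eq:subst}
along this geodesic are
\[
u^0=v\circ\psi,\qquad u^\mu=w^\mu\circ\psi-a^\mu,\qquad
\eta_i=-(\pa_iv)\circ\psi .
\]
They solve \eqref{eq:geo}, are smooth up to $r=0$, and vanish at $r=0$. By
Lemma~\ref{ode}, they are uniquely determined for small $r$. A geodesic is
determined by any segment of it, so any two local solutions agree wherever
both are defined. This proves the uniqueness in Theorem~\ref{main}.

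\subsection*{Step 5. Patching}
By Steps 2--4, the local solutions patch to a local diffeomorphism $\psi$
that satisfies \eqref{eq:goal} on a neighborhood of $\{0\}\times\pa X$. As
in the tubular neighborhood theorem, $\psi$ is injective on a smaller
neighborhood. We recall the argument.

Fix a distance $d$ inducing the topology of $X$. For $p\in\pa X$ choose
$\delta_p>0$ so that $\psi$ is defined and injective on
$U_p=\{(r,a):r<\delta_p,\ d(a,p)<3\delta_p\}$. Let $N_p\subset U_p$ be the
open neighborhood of $(0,p)$ on which $d(a,p)<\delta_p$ and
$d(\psi(r,a),p)<\delta_p$. If $\psi(N_p)$ meets $\psi(N_q)$ and
$\delta_q\le\delta_p$, then $d(p,q)<2\delta_p$, so $N_q\subset U_p$. Hence
$\psi$ is injective on $\bigcup_pN_p$. This completes the proof of
Theorem~\ref{main}.\qed

\begin{remark}
Steps 2--5 use only \eqref{eq:hyp}. They therefore give a unique collar
satisfying \eqref{eq:goal} for every pseudo-Riemannian metric on the
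interior of $X$ that satisfies \eqref{eq:hyp} in boundary charts. No
fibration is needed, and the rank of $(g^{ij})$ may vary along $\pa X$.
\end{remark}

\section{Complement: the characteristic initial value problem}
\label{sec:pde}

The proof above bypasses the PDE theorem of \cite{GK}. Since that theorem
is of independent interest, we show that it too follows from the argument
of Section~\ref{sec:ode}.

First, \emph{Lemma~\ref{ode} remains true if $L^2=0$ is replaced by the
assumption that all eigenvalues of $L$ have real part less than $1$.} Only
the invertibility of $I-LJ$ on $B$ needs checking. We have
$|s^{-L}|\le Cs^{-\kappa}$ on $(0,1]$ for some $\kappa<1$. For $f,h\in B$,
the equation $f-LJf=h$ says that $(s^{-L}f)'=s^{-L}h'$. Since
$s^{-L}f(s)\to0$ as $s\to0$, its only possible solution is
\[
f(s)=s\int_0^1\sigma^{-L}h'(\sigma s)\,d\sigma .
\]
For this $f$, both $f/s$ and $f'=h'+Lf/s$ are continuous on $[0,1]$ and
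bounded by a constant times $\|h\|$. So the formula defines a bounded
inverse.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]
Let $F(x,y,\om,q)$ and $\om_0(y)$ be smooth and real. Suppose that $F=0$,
$F_q=0$ and $F_\om<1$ at all points $(0,y,\om_0(y),\pa_y\om_0(y))$. Then
\[
x\pa_x\om=F(x,y,\om,\pa_y\om),\qquad \om(0,y)=\om_0(y)
\]
has a unique smooth solution near $\{x=0\}$ in $\{x\ge0\}$.
\end{theorem}

\begin{proof}
It suffices to prove existence and uniqueness locally. Subtracting $\om_0$
from the unknown, we may assume $\om_0=0$. Then
$F(0,y,\om,q)=b(y)\om+O(\om^2+|q|^2)$ with $b<1$. Consider the
characteristic system
\begin{equation}\label{eq:char}
xy'=-F_q,\qquad x\om'=F-q\cdot F_q,\qquad xq'=F_y+F_\om q,
\end{equation}
with $(y,\om,q)=(a,0,0)$ at $x=0$. The right side vanishes at the initial
point. In the variables $(\om,q,y-a)$ its linear part is triangular, with
diagonal entries $b(a)$ and $0$. The extended lemma gives a solution that
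is smooth in $(x,a)$.

Put $\theta=\pa_{a^\mu}\om-q\cdot\pa_{a^\mu}y$. Then $\theta=O(x)$, and
differentiating \eqref{eq:char} gives $x\theta'=F_\om\theta$. Locally
$F_\om\le\kappa$ for some $\kappa<1$. So $x^{-2\kappa}\theta^2$ is
nonnegative and nonincreasing in $x$, and it tends to $0$ as $x\to0$. Hence
$\theta=0$. In the local coordinates $(x,y)$ this says $q=\pa_y\om$, and
then $x\pa_x\om=x\om'-q\cdot xy'=F$.

Conversely, let $\om$ be a smooth solution. Then $F_q(x,y,\om,\pa_y\om)$
vanishes at $x=0$, so $y'=-F_q/x$ is a regular ODE, whose solution curves
fill a neighborhood of $\{x=0\}$. Along them $(y,\om,\pa_y\om)$ solves
\eqref{eq:char}, by the PDE and its $y$-derivative. Uniqueness in the
lemma, followed by ordinary ODE uniqueness for $x>0$, shows that $\om$ is
the solution constructed above.
\end{proof}

\end{document}
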